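\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\B}{\mathscr B}

\begin{document}

\title{\textbf{A proof without determinants of the Chebyshev criterion for Abelian integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion of Grau, Ma\~nosas and
Villadelprat for a family of Abelian integrals to be an extended complete Chebyshev
system. In the energy variable the integrals are convolutions. A zero of too high a
multiplicity would make one factor orthogonal to a Chebyshev system, which a count of
dimensions rules out. Rolle's theorem then gives the criterion.
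\end{abstract}

\section{Introduction and statement of the result}\label{Sec1}

When a planar Hamiltonian vector field is perturbed, the birth of limit cycles from its
ovals $\gamma_h\subset\{H=h\}$ is governed, to first order, by the zeros of an
\emph{Abelian integral} $I(h)=\int_{\gamma_h}\omega$. Bounding the number of these zeros
in terms of the degrees of $H$ and $\omega$ is Arnold's infinitesimal version of
\emph{Hilbert's 16th problem} \cite{Arnold}. Binyamini, Novikov and Yakovenko \cite{BNY}
found a doubly exponential bound, and a recent preprint of Dong, Liu and Sun \cite{DLS}
gives a polynomial one. For a concrete family one wants the exact number, and this usually
means proving a Chebyshev property. Grau, Ma\~nosas and Villadelprat \cite{GMV} showed
that, when the variables separate, the integrals inherit this property from their
integrands. The purpose of this note is to simplify the proof of their theorem.

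The setting is that of \cite{GMV}. The function $H$ is analytic and has a local minimum
$H(0,0)=0$. A \emph{period annulus} around the origin is filled by regular ovals
$\gamma_h\subset\{H=h\}$ with $0<h<h_0\leqslant+\infty$, and its projections on the axes
are $(x_\ell,x_r)$ and $(y_\ell,y_r)$. The ovals are periodic orbits of an analytic vector
field, so the integral of an analytic 1-form over $\gamma_h$ is analytic in $h$.

Suppose first that $H(x,y)=\Phi(x)+\Psi(y)$ with $\Phi(0)=\Psi(0)=0$. In this situation
$\Phi$ maps each of $(x_\ell,0)$ and $(0,x_r)$ diffeomorphically onto $(0,h_0)$, and
exchanging the points with the same image defines an analytic involution $\sigma_1$ of
$(x_\ell,x_r)$ that fixes $0$. In the same way $\Psi$ defines an involution $\sigma_2$ of
$(y_\ell,y_r)$. We write $2m$ for the multiplicity of $\Psi$ at $0$. The \emph{balance} of
a function $\kappa$ with respect to an involution $\sigma$ is
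\[
 \B_\sigma(\kappa)=\kappa-\kappa\circ\sigma .
\]
The main theorem of \cite{GMV} is the following. The terms CT-system and ECT-system are
recalled in Definition~\ref{defi}.

\begin{bigtheo}[Grau, Ma\~nosas and Villadelprat]\label{A}
Let $H(x,y)=\Phi(x)+\Psi(y)$. Given analytic functions $f_0,\ldots,f_{n-1}$ on
$(x_\ell,x_r)$ and $g$ on $(y_\ell,y_r)$, put
\[
 I_i(h)=\int_{\gamma_h}f_i(x)g(y)\,dx,\qquad g_0=g,\qquad g_{j+1}=g_j'/\Psi' .
\]
Assume that
\begin{enumerate}[$(a)$]
\item $\bigl(\B_{\sigma_1}(f_0/\Phi'),\ldots,\B_{\sigma_1}(f_{n-1}/\Phi')\bigr)$ is a
      CT-system on $(0,x_r)$;
\item $\bigl(\B_{\sigma_2}(g_0),\ldots,\B_{\sigma_2}(g_{n-1})\bigr)$ is a CT-system on
      $(0,y_r)$, and $\B_{\sigma_2}(g)(y)=\mathrm o(y^{2m(n-2)})$ as $y\to0$.
\end{enumerate}
Then $(I_0,\ldots,I_{n-1})$ is an ECT-system on $(0,h_0)$.
\end{bigtheo}

The applications in \cite{GMV} use a corollary for $H(x,y)=A(x)+B(x)y^{2m}$. In this case
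$B>0$ on $(x_\ell,x_r)$, and $A$ defines an involution $\sigma$ as above.

\begin{bigtheo}[Grau, Ma\~nosas and Villadelprat]\label{B}
Let $H(x,y)=A(x)+B(x)y^{2m}$. Given analytic functions $f_0,\ldots,f_{n-1}$ on
$(x_\ell,x_r)$ and $s\in\mathbb N$ with $s>m(n-2)$, put
\[
 I_i(h)=\int_{\gamma_h}f_i(x)y^{2s-1}dx,\qquad
 \ell_i=\B_\sigma\Bigl(\frac{f_i}{A'B^{(2s-1)/(2m)}}\Bigr).
\]
If $(\ell_0,\ldots,\ell_{n-1})$ is a CT-system on $(0,x_r)$, then $(I_0,\ldots,I_{n-1})$
is an ECT-system on $(0,h_0)$.
\end{bigtheo}

The case $n=2$ goes back to Li and Zhang \cite{LZ}. The proof in \cite{GMV} first computes
the derivatives of the $I_i$. It then expands over the symmetric group to write each
Wronskian of the $I_i$ as an integral, over a simplex, of a product of two determinants
\cite[Proposition~3.3]{GMV}. It ends by quoting the determinantal characterizations of
CT-systems and of ECT-systems. Related criteria were obtained later by Ma\~nosas and
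Villadelprat \cite{MV}, by Gasull, Geyer and Ma\~nosas \cite{GGM}, and by Huang, Liang and
Zhang \cite{HLZ}. Theorem~2 of the last paper is a close analogue of Theorem~\ref{A} for
integrals over fixed intervals, and it rests on the same kind of Wronskian formula.

Our proof needs neither that formula nor any quoted result on Chebyshev systems. The
hypotheses are used just as they are defined, as bounds on numbers of zeros, and the
central step becomes the fact that $k-1$ homogeneous linear equations in $k$ unknowns have
a nontrivial solution. Moreover, once the integrals are written as convolutions, one use of
Fubini's theorem justifies all the differentiations, including the last one, whose
integrand may be unbounded.

The ingredients have a history. Lemma~\ref{rolle} is the classical Wronskian criterion
(see \cite{Polya,KS}) stated without Wronskians, and it is proved by the usual method of
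division and differentiation. Lemma~\ref{orth} is a classical statement of
Sturm--Hurwitz--Kellogg type. It is commonly proved by constructing a combination with
prescribed sign changes, as in \cite[Theorem~1]{Musin}. We avoid that construction by
integrating over the intervals of constant sign, an elementary device for which we claim no
priority. Lemma~\ref{conv} is the derivative formula of \cite[Lemma~3.1]{GMV}, in another
variable and with another proof. Integrating with respect to the energy goes back to
Abel's work on the tautochrone; see \cite{Wang} for a recent use with period functions.
Our contribution is the observation that these three facts suffice.

Section~\ref{Sec2} contains the two lemmas on Chebyshev systems, and Section~\ref{Sec3}
the proofs of Theorems~\ref{A} and~\ref{B}. Section~\ref{Sec4}, which these proofs do not
use, applies the same argument to a single integral.

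\section{Chebyshev systems}\label{Sec2}

In this section all functions are analytic on an open interval $L$. A linear combination
is \emph{nontrivial} if some coefficient is nonzero.

\begin{defi}\label{defi}
The family $(\varphi_0,\ldots,\varphi_{n-1})$ is
\begin{enumerate}[$(a)$]
\item a \emph{Chebyshev system} (T-system) on $L$ if each of its nontrivial combinations
      has fewer than $n$ zeros in $L$;
\item a \emph{complete Chebyshev system} (CT-system) on $L$ if, for $k=1,\ldots,n$, each
      nontrivial combination of $\varphi_0,\ldots,\varphi_{k-1}$ has fewer than $k$ zeros
      in $L$;
\item an \emph{extended complete Chebyshev system} (ECT-system) on $L$ if $(b)$ holds with
      the zeros counted with multiplicities.
\end{enumerate}
\end{defi}

In particular no nontrivial combination vanishes identically. This is the standard
convention, and it is the one in force in \cite{GMV} (see Lemma~2.3 there).

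The first lemma says that the ECT property can be checked one point at a time.

\begin{lem}\label{rolle}
Suppose that, for $k=1,\ldots,n$, no nontrivial combination of
$\varphi_0,\ldots,\varphi_{k-1}$ has a zero of multiplicity at least $k$ in $L$. Then
$(\varphi_0,\ldots,\varphi_{n-1})$ is an ECT-system on $L$.
\end{lem}

\begin{proof}
We use induction on $n$. The hypothesis for $k=1$ says that $\varphi_0$ has no zeros,
which settles the case $n=1$. Let $n>1$. Division by $\varphi_0$ preserves zeros and
multiplicities, so we may assume that $\varphi_0=1$.

The family $(\varphi_1',\ldots,\varphi_{n-1}')$ also satisfies the hypothesis. Indeed, let
$\varphi$ be a nontrivial combination of $\varphi_1,\ldots,\varphi_k$. If $\varphi'$ had a
zero of multiplicity at least $k$ at $a$, then $\varphi-\varphi(a)$, a nontrivial
combination of $\varphi_0,\ldots,\varphi_k$, would have one of multiplicity at least
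$k+1$. By induction, $(\varphi_1',\ldots,\varphi_{n-1}')$ is an ECT-system.

Hence a nontrivial combination of $\varphi_0,\ldots,\varphi_{k-1}$ either is a nonzero
constant or has a derivative with fewer than $k-1$ zeros, counted with multiplicities. By
Rolle's theorem it has fewer than $k$ zeros, counted in the same way.
\end{proof}

\begin{lem}\label{orth}
Let $(\psi_0,\ldots,\psi_{k-1})$ be a T-system on $L$. Suppose that $F\not\equiv0$ and that
$\int_LF\psi_j=0$ for $j=0,\ldots,k-1$, the integrals being absolutely convergent. Then $F$
changes sign at least $k$ times in $L$.
\end{lem}

\begin{proof}
Otherwise we can cut $L$ at $k-1$ points into open intervals $L_1,\ldots,L_k$ in none of
which $F$ changes sign. Some nontrivial combination $\psi$ of the $\psi_j$ satisfies
\[
 \int_{L_i}F\psi=0
\]
for $i=1,\ldots,k-1$, since these are $k-1$ homogeneous linear equations in $k$
coefficients. As $\int_LF\psi=0$, the equality holds for $i=k$ too. On each $L_i$ the
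function $F$ has constant sign apart from isolated zeros, so $\psi$ must vanish somewhere
in $L_i$. Thus $\psi$ has $k$ zeros, a contradiction.
\end{proof}

\section{Proof of the main results}\label{Sec3}

Let $H(x,y)=\Phi(x)+\Psi(y)$. For $u\in(0,h_0)$, let $x_-(u)<0<x_+(u)$ be the solutions of
$\Phi(x)=u$, and let $y_-(u)<0<y_+(u)$ be those of $\Psi(y)=u$. Thus
$x_-=\sigma_1\circ x_+$ and $y_-=\sigma_2\circ y_+$. To analytic functions $f$ on
$(x_\ell,x_r)$ and $g$ on $(y_\ell,y_r)$ we associate the analytic functions
\begin{equation}\label{FG}
 F=\B_{\sigma_1}(f/\Phi')\circ x_+\qquad\text{and}\qquad G=g\circ y_+-g\circ y_-
\end{equation}
on $(0,h_0)$. Since $y_\pm'=1/\Psi'(y_\pm)$, the chain rule gives
\begin{equation}\label{Gj}
 G^{(j)}=g_j\circ y_+-g_j\circ y_-=\xi_j\circ y_+,\qquad\text{where }\xi_j=\B_{\sigma_2}(g_j).
\end{equation}
We write $(F*K)(h)=\int_0^hF(u)K(h-u)\,du$. The ovals are oriented clockwise; the other
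choice only changes a sign.

\begin{lem}\label{conv}
Let $I(h)=\int_{\gamma_h}f(x)g(y)\,dx$ and suppose that
$\xi_0(y)=\mathrm o(y^{2m(n-2)})$. Then
\[
 I^{(j)}=F*G^{(j)}\quad\text{on $(0,h_0)$, for $j=0,\ldots,n-1$,}
\]
and these integrals converge absolutely.
\end{lem}

\begin{proof}
The oval $\gamma_h$ consists of the two graphs $y=y_\pm\bigl(h-\Phi(x)\bigr)$. Substituting
$u=\Phi(x)$ on each side of $x=0$, we obtain the case $j=0$:
\[
 I(h)=\int_{x_-(h)}^{x_+(h)}f(x)\,G\bigl(h-\Phi(x)\bigr)\,dx=(F*G)(h).
\]
Here $G$ is bounded on $(0,h)$, and the same substitution gives
$\int_0^h|F|\leqslant\int_{x_-(h)}^{x_+(h)}|f|<\infty$.

Now let $0\leqslant j\leqslant n-2$ and $K=G^{(j+1)}$. We must show that
$(F*G^{(j)})'=F*K$. By \eqref{Gj} we have $\xi_{i+1}=\xi_i'/\Psi'$, and this operation
lowers the order at $y=0$ by $2m$. As $\xi_0$ is analytic at $0$ and of order greater than
$2m(n-2)$, the function $\xi_j$ extends analytically to $0$ and vanishes there.
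Consequently
\[
 \int_0^v|K|=\int_0^{y_+(v)}|\xi_j'|<\infty\qquad\text{and}\qquad G^{(j)}(v)=\int_0^vK
\]
for $v\in(0,h_0)$. Fubini's theorem then gives
\begin{equation}\label{fub}
 (F*G^{(j)})(h)=\int_0^hF(u)\int_u^hK(t-u)\,dt\,du=\int_0^h(F*K)(t)\,dt.
\end{equation}
Finally, the integral
\[
 (F*K)(t)=\int_0^{t/2}\bigl(F(u)K(t-u)+F(t-u)K(u)\bigr)\,du
\]
converges absolutely and is continuous in $t$, because for $t$ in a compact subset of
$(0,h_0)$ both terms are dominated by a constant times $|F(u)|+|K(u)|$. We may therefore
differentiate \eqref{fub}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $1\leqslant k\leqslant n$, and let $I=\sum_{i<k}\alpha_iI_i$ be a nontrivial
combination. Define $F$ and $G$ by \eqref{FG} with $f=\sum_{i<k}\alpha_if_i$. By $(a)$, the
function $F$ has fewer than $k$ zeros in $(0,h_0)$. Suppose that $I$ has a zero of
multiplicity at least $k$ at some $h\in(0,h_0)$. By Lemma~\ref{conv},
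\[
 \int_0^hF(u)\,G^{(j)}(h-u)\,du=0\quad\text{for }j=0,\ldots,k-1.
\]
By $(b)$ and \eqref{Gj}, the $k$ functions $u\mapsto G^{(j)}(h-u)$ form a T-system on
$(0,h)$. So $F$ changes sign at least $k$ times by Lemma~\ref{orth}, a contradiction. Hence
$I$ has no such zero, and Lemma~\ref{rolle} shows that $(I_0,\ldots,I_{n-1})$ is an
ECT-system on $(0,h_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
As in \cite{GMV}, we separate the variables. In the coordinates $x$ and
$z=B(x)^{1/(2m)}y$ we have $H=A(x)+z^{2m}$, and $I_i$ is the integral of
$f_iB^{-a}z^{2s-1}dx$, where $a=\frac{2s-1}{2m}$. Hypothesis $(a)$ of Theorem~\ref{A} is
then the assumption on the $\ell_i$.

For $g(z)=z^{2s-1}$ we get $G(v)=2v^a$. Since $a$ is not an integer, a nontrivial
combination of $G,G',\ldots,G^{(k-1)}$ is $v^{a-k+1}$ times a nonzero polynomial of degree
less than $k$, so it has fewer than $k$ positive zeros. By \eqref{Gj}, this is the first
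part of $(b)$. The second part holds because the balance of $g$ is $2z^{2s-1}$ and
$2s-1>2m(n-2)$. Thus Theorem~\ref{A} applies.
\end{proof}

\section{An application}\label{Sec4}

The proof of Theorem~\ref{A} uses only the following consequence of $(a)$:
\begin{enumerate}
\item[$(a')$] For $k=1,\ldots,n$, each nontrivial combination of the first $k$ functions
$\B_{\sigma_1}(f_i/\Phi')$ is not identically zero and changes sign fewer than $k$ times in
$(0,x_r)$.
\end{enumerate}
This gives a bound for a single integral. We obtain it by placing the integral in a
Chebyshev family, in the spirit of \cite{MV}.

\begin{prop}
Let $H(x,y)=\Phi(x)+\Psi(y)$, let $g$ satisfy hypothesis $(b)$ of Theorem~\ref{A}, and let
$f$ be analytic on $(x_\ell,x_r)$. Suppose that $\B_{\sigma_1}(f/\Phi')$ is not identically
zero and changes sign exactly $d$ times in $(0,x_r)$, where $d<n$. Then
$I(h)=\int_{\gamma_h}f(x)g(y)\,dx$ has at most $d$ zeros in $(0,h_0)$, counted with
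multiplicities.
\end{prop}

\begin{proof}
Let $F$ be as in \eqref{FG}, let $u_1,\ldots,u_d$ be the points where it changes sign, and
put $P(u)=\prod_j(u-u_j)$. The analytic function
\[
 \tilde f=\tfrac12\bigl(f-(f\circ\sigma_1)\,\sigma_1'\bigr)=\tfrac12\,\Phi'\,\B_{\sigma_1}(f/\Phi')
\]
vanishes at the points $x_\pm(u_j)$. These are all the zeros of $P(\Phi)$, and they are
simple. So $f_i=\Phi^i\tilde f/P(\Phi)$ is analytic on $(x_\ell,x_r)$ for $i=0,\ldots,d$,
and \eqref{FG} associates to it the function $F_i(u)=u^iF(u)/P(u)$. Since $F/P$ does not
change sign, the $f_i$ satisfy $(a')$ with $d+1$ in place of $n$, and $(b)$ remains true
after this replacement. The corresponding integrals $I_i=F_i*G$ therefore form an
ECT-system. The integral $I=F*G$ is their combination with the coefficients of $P$, so it
has at most $d$ zeros.
\end{proof}

\end{document}
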